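\documentclass[10pt,oneside]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{tikz}

\newtheorem{TEO}{Theorem}[section]
\newtheorem{PROP}[TEO]{Proposition}
\newtheorem{LEM}[TEO]{Lemma}

\newcommand{\OO}{\mathcal O}
\newcommand{\Co}{\mathbb C}
\newcommand{\proj}{\mathbb P}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\RR}{\mathcal R}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[The first Prym-canonical Gaussian map]{On the first Prym-canonical
Gaussian map and the real projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, with no machine computation, of the theorem of
Barchielli and Frediani that for a general $[C,A]\in\RR_g$ the first Gaussian
map of $\omega_C\otimes A$ is surjective if $g\geq 12$ and injective if
$g\leq 11$. It rests on one decomposition of the real projective plane into ten
triangles and six quadrilaterals.
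\end{abstract}

\maketitle

\setlength{\parskip}{.06 in}

\section{Introduction}

Let $\RR_g$, $g\geq 2$, be the moduli space of smooth complex projective curves
$C$ of genus $g$ together with a line bundle $A$ of order two. The first Gaussian
map of $\omega_C\otimes A$,
$$\mu_A:\Lambda^2H^0(\omega_C\otimes A)\to H^0(\omega_C^{\otimes 3}),\qquad
s\wedge t\mapsto s\,dt-t\,ds,$$
goes from a space of dimension $\binom{g-1}{2}$ to one of dimension $5g-5$, and
these numbers agree for $g=12$. Barchielli and Frediani \cite{bf} proved that at
the general point of $\RR_g$ it is surjective for $g\geq 12$ and injective for
$g\leq 11$. Here we give a simpler proof of their theorem.

The proof in \cite{bf} uses binary curves, that is, unions of two smooth rational
curves meeting at $g+1$ nodes. The ranks for $5\leq g\leq 12$ are computed with
Maple, and the inductive step is reduced to explicit determinants, one for each
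parity of $g$. We use instead a nodal curve of genus $12$ with sixteen components,
dual to a cell decomposition of $\RP^2$, and we let $A$ be given by the
orientation character. Because $H^1(\RP^2,\Co)=0$, the kernel of $\mu_A$ is
described by one linear equation for each edge. We choose the decomposition so
that this system is triangular. No coefficient has to be computed, and by symmetry
the verification takes nine lines. Small modifications of the same curve settle
genus $13$ and the genera below $12$, and from genus $13$ on the induction is a
dimension count.

The model for the theorem is the case of the canonical bundle, whose Gaussian map
is surjective on the general curve of genus $g\geq10$, $g\neq 11$, by Ciliberto,
Harris and Miranda \cite{chm}. From their work on graph curves, and from Miranda's
treatment of planar graphs \cite{mir}, we borrow two ideas: the faces of an
embedded dual graph give a convenient set of differentials, and two disjoint
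cycles joined by an edge detect the torsion of $\Omega^1_C$ at the corresponding
node. For graph curves and their relation with triangulated surfaces see also
\cite{be}. Graph curves with a line bundle of order two were used by Ciliberto and
Verra \cite{cv} for a different map, the mixed Gaussian map of $\omega_C$ and
$\omega_C\otimes A$. Induction by adding one node, with a gain of four dimensions
from the two branches and one from the torsion, is the scheme of \cite{bf}, which
follows \cite{ccm} and \cite{cf}. Our contributions are the triangular example
and a form of this induction which needs no coordinates. We also mention that
Faro and Spelta \cite{fs} have proved the surjectivity of $\mu_A$, and of its
higher analogues, for sufficiently positive curves on unnodal Enriques surfaces;
such curves have large genus.

Section 2 contains the construction of the curves. In section 3 we recall the
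Gaussian map of a nodal curve and the semicontinuity of its rank, and we find the
equations of its kernel on our curves. Surjectivity is proved in section 4 and
injectivity in section 5. Section 6 is not needed for the theorem on $\RR_g$: it
shows that the same examples also give the statements of \cite{bf} on general
binary curves.

\section{Prym-canonical curves dual to decompositions of $\RP^2$}

By a \emph{Prym pair} of genus $g$ we mean a connected projective nodal curve $C$
of arithmetic genus $g$, not necessarily stable, with a nontrivial line bundle $A$
such that $A^{\otimes2}\cong\OO_C$. We write $L=\omega_C\otimes A$ and
$V=H^0(C,L)$. The square of a section of $A$ is constant, so $H^0(A)=0$ and
$\dim V=g-1$.

Let $\Sigma$ be a cell decomposition of $\RP^2$ with $g$ vertices, whose closed
faces are embedded triangles and quadrilaterals. For each face $F$ take a copy
$C_F$ of $\proj^1$, with arbitrary distinct points labelled by the sides of $F$,
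and identify the two points labelled by each edge. We get a connected nodal curve
$C_\Sigma$, whose genus is $g$ because $\chi(\RP^2)=1$.

Orient the faces arbitrarily. Give an edge the sign $+1$ if its two faces traverse
it in opposite directions, and $-1$ otherwise. Let $A$ be obtained by gluing the
trivial bundles on the $C_F$ with these signs. Then $A^{\otimes 2}$ is trivial.
The bundle $A$ is not, since a trivialization would tell us how to reorient the
faces coherently. A section of $L$ is a collection of $1$-forms on the $C_F$, with
at most simple poles at the nodes, whose two residues are opposite at a node of
sign $+1$ and equal at a node of sign $-1$.

Each vertex $v$ defines a section $s_v\in V$. If $v\notin F$, then $s_v$ is zero
on $C_F$. If $v\in F$, it is the form with just two poles, of residue $1$ at the
side arriving at $v$ and $-1$ at the side leaving $v$. The residue of
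$\sum_u\phi(u)s_u$ at a side going from $v$ to $w$ is $\phi(w)-\phi(v)$. Hence
\begin{equation}\label{rel}
\textstyle\sum_u\phi(u)s_u \text{ vanishes on } C_F
\iff \phi \text{ is constant on the vertices of } F.
\end{equation}
So $\sum_v s_v=0$ is the only relation among the $g$ sections $s_v$, and they
span $V$. We call two vertices \emph{distant} if no face contains both.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.2,
  vx/.style={circle,fill=white,inner sep=0.6pt,font=\small},
  fc/.style={font=\scriptsize,text=black!60}]
\foreach \r in {0,120,240}{
 \begin{scope}[rotate=\r]
  \draw (140:0.8)--(20:0.8)--(85:1.7)--(35:1.9)--(60:3);
  \draw (20:0.8)--(-35:1.7)--(0:3)--(35:1.9)--cycle;
  \draw[very thick] (0:3)--(60:3)--(120:3);
 \end{scope}}
\foreach \r/\n in {0/0,120/1,240/2}{
 \begin{scope}[rotate=\r]
  \node[vx] at (20:0.8) {$a_{\n}$};
  \node[vx] at (-35:1.7) {$b_{\n}$};
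  \node[vx] at (35:1.9) {$c_{\n}$};
  \node[vx] at (0:3) {$d_{\n}$};
  \node[vx] at (180:3) {$d_{\n}$};
  \node[fc] at (83:0.83) {$R_{\n}$};
  \node[fc] at (51:1.3) {$S_{\n}$};
  \node[fc] at (28:2.33) {$T_{\n}$};
  \node[fc] at (0:1.65) {$P_{\n}$};
  \node[fc] at (78:2.2) {$Q_{\n}$};
 \end{scope}}
\node[fc] at (0,0) {$O$};
\end{tikzpicture}
\caption{The decomposition $\Sigma_{12}$. Antipodal points of the boundary are
identified.}\label{fig}
\end{figure}

Our main example is the decomposition $\Sigma_{12}$ of Figure \ref{fig}. It has
twelve vertices $a_i,b_i,c_i,d_i$, where $i\in\mathbb Z/3$, and sixteen faces:
\begin{gather*}
O=a_0a_1a_2,\qquad R_i=a_ib_{i+1}a_{i+1},\qquad S_i=a_ic_ib_{i+1},\qquad
T_i=c_id_id_{i+2},\\
P_i=a_ib_id_ic_i,\qquad Q_i=b_{i+1}c_id_{i+2}d_{i+1}.
\end{gather*}
It is invariant under the rotation $i\mapsto i+1$. Of the $66$ pairs of vertices,
$27$ are edges and $12$ are diagonals of quadrilaterals. The other $27$ are
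distant, and they form the nine orbits of
\begin{equation}\label{orbits}
a_0b_2,\quad a_0c_1,\quad a_0c_2,\quad a_0d_1,\quad a_0d_2,\quad b_0b_1,\quad
b_1c_2,\quad b_0d_2,\quad c_0c_2.
\end{equation}

We define $\Sigma_{13}$ by stretching the vertex $d_2$ into an edge $d_2z$, so
that the faces $T_0$, $T_2$, $Q_0$ become
$$T_0=c_0d_0d_2z,\qquad T_2=c_2d_2zd_1,\qquad Q_0=b_1c_0zd_1,$$
while the others are unchanged. The $27$ pairs above remain distant, and there are
seven new distant pairs:
\begin{equation}\label{newpairs}
a_0z,\quad a_1z,\quad a_2z,\quad b_0z,\quad b_2z,\quad c_1z,\quad b_1d_2.
\end{equation}

\section{The first Prym-canonical Gaussian map}

\subsection{Gaussian maps on nodal curves}\label{gauss}

For any Prym pair the Gaussian map
$$\mu_A:\Lambda^2V\to H^0(C,\Omega^1_C\otimes L^{\otimes2})$$
is given, in a local frame of $L$, by $s\wedge t\mapsto s\,dt-t\,ds$. If $s$ and
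$t$ are linearly independent on a component of $C$, then
$s\,dt-t\,ds=s^2d(t/s)$ is nonzero at its general point. This has two consequences
for a space $U$ of sections of $L$ on a component.
\begin{itemize}
\item[(a)] If $\dim U\leq3$, every element of $\Lambda^2U$ is decomposable, so
the Gaussian map is injective on $\Lambda^2U$.
\item[(b)] If $\dim U\geq 2$, vanishing to order two at a general point imposes
two independent conditions on $U$.
\end{itemize}

At a node $xy=0$ we have $x\,dy+y\,dx=0$, and each germ of $\Omega^1_C$ is
uniquely of the form
$$\alpha(x)\,dx+\beta(y)\,dy+\tau\cdot(x\,dy-y\,dx),\qquad\tau\in\Co.$$
Fix a frame of $L$ at the node, and let $\tau(\xi)$ be the last coefficient of
$\mu_A(\xi)$. If the linear terms of $s$ and $t$ are $s_xx+s_yy$ and $t_xx+t_yy$,
then
\begin{equation}\label{tau}
\tau(s\wedge t)=s_xt_y-s_yt_x.
\end{equation}
Thus $\mu_A(\xi)=0$ if and only if $\mu_A(\xi)$ vanishes on the smooth locus and
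$\tau(\xi)=0$ at every node.

\subsection{Strategy of the proof}

We bound the rank of $\mu_A$ from below on nodal curves and apply the following
standard fact.

\begin{LEM}\label{semi}
Let $(C,A)$ be a Prym pair of genus $g\geq2$ and let $f:\mathcal C\to\Delta$ be a
deformation of $C$ over a disc. For small $t$ the pair extends to a family of Prym
pairs $(C_t,A_t)$, and $\rk\mu_{A_t}\geq\rk\mu_A$. In particular the rank at the
general point of $\RR_g$ is at least $\rk\mu_A$.
\end{LEM}

\begin{proof}
The bundle $A$ comes from a local system with monodromy $\pm1$, which extends to
a neighbourhood of $C$. Call $\mathcal A$ the resulting line bundle and put
$\mathcal L=\omega_f\otimes\mathcal A$. After shrinking $\Delta$ we have
$H^0(A_t)=0$ for all $t$, so $f_*\mathcal L$ is a vector bundle with fibres
$H^0(L_t)$. The sheaf $\Omega^1_f$ is flat over $\Delta$, because near a node it
is the cokernel of the map $\OO\to\OO\,dx\oplus\OO\,dy$, $1\mapsto y\,dx+x\,dy$,
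which is injective on each fibre. Hence
$E=f_*(\Omega^1_f\otimes\mathcal L^{\otimes2})$ is a vector bundle whose fibre at
$t$ injects into $H^0(\Omega^1_{C_t}\otimes L_t^{\otimes 2})$. So $\rk\mu_{A_t}$
is the rank at $t$ of a map of vector bundles $\Lambda^2f_*\mathcal L\to E$, and
it is lower semicontinuous. The last assertion follows because nodal curves are
smoothable and $\RR_g$ is irreducible.
\end{proof}

\subsection{The Gaussian map for the curves $C_\Sigma$}

Every $\xi\in\Lambda^2V$ can be written as
$\xi=\frac12\sum_{v,w}\xi_{vw}\,s_v\wedge s_w$ with a skew-symmetric matrix
$(\xi_{vw})$. As $\sum_vs_v=0$ is the only relation, the matrices representing
zero are those of the form $\phi(w)-\phi(v)$.

\begin{LEM}\label{key}
Suppose that $\mu_A(\xi)$ vanishes on the smooth locus of $C_\Sigma$. Then the
matrix of $\xi$ can be chosen so that $\xi_{vw}=0$ unless $v$ and $w$ are distant.
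With this choice, if $e$ is an edge with faces $F$ and $G$, the condition
$\tau(\xi)=0$ at the node $e$ reads
\begin{equation}\label{edge}
\sum_{\substack{v\in F,\ w\in G\\ v,w\ \mathrm{distant}}}
\lambda^e_{vw}\,\xi_{vw}=0,
\end{equation}
where the constants $\lambda^e_{vw}$ are independent of $\xi$ and all nonzero.
\end{LEM}

\begin{proof}
A face $F$ has at most four vertices, so the restriction $U$ of $V$ to $C_F$ has
dimension at most $3$. By (a), the image of $\xi$ in $\Lambda^2U$ is zero. By
\eqref{rel} this means that $\xi_{vw}=\phi_F(w)-\phi_F(v)$ for all $v,w\in F$,
where $\phi_F$ is a function on the vertices of $F$. Therefore the numbers
$\xi_{vw}$ attached to the oriented edges form a $1$-cocycle of $\Sigma$. Since
$H^1(\RP^2,\Co)=0$, it is the coboundary of a function $\phi$, and $\phi-\phi_F$
is constant on each $F$. Subtracting $\phi(w)-\phi(v)$ from every entry $\xi_{vw}$
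gives the required matrix.

Now let $v,w$ be distant. If one of them lies outside $F\cup G$, its section is
zero near the node $e$, and $\tau(s_v\wedge s_w)=0$. Otherwise we may assume that
$v\in F\setminus G$ and $w\in G\setminus F$. Then $s_v$ is zero on $C_G$. On $C_F$
it is a form with two simple poles, hence without zeros, and $e$ is not one of the
poles. So, as a section of $L$, it vanishes to order exactly one at $e$ along
$C_F$. The same holds for $s_w$ with $F$ and $G$ exchanged, and \eqref{tau} gives
$\lambda^e_{vw}:=\tau(s_v\wedge s_w)\neq0$.
\end{proof}

\section{Surjectivity}

We begin with the two curves of section 2.

\begin{PROP}\label{twelve}
On $C_{\Sigma_{12}}$ the map $\mu_A$ is injective, so it has rank $55$.
\end{PROP}

\begin{proof}
Let $\xi\in\ker\mu_A$, with its matrix chosen as in Lemma \ref{key}. For nine
edges, the following table lists all the pairs which occur in \eqref{edge}.
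$$
\begin{array}{c|c|ll|c|l}
\text{line}&\text{edge}&\multicolumn{2}{c|}{\text{faces}}&\text{leading pair}&
\text{other pairs}\\ \hline
1&a_1a_2& a_0a_1a_2    & a_1b_2a_2    & a_0b_2 & \\
2&a_2b_0& a_2b_0a_0    & a_2c_2b_0    & a_0c_2 & \\
3&c_2d_1& c_2d_2d_1    & b_0c_2d_1d_0 & b_0d_2 & \\
4&a_0c_0& a_0c_0b_1    & a_0b_0d_0c_0 & b_0b_1 & b_1d_0\\
5&c_0d_0& c_0d_0d_2    & a_0b_0d_0c_0 & a_0d_2 & b_0d_2\\
6&b_1c_0& a_0c_0b_1    & b_1c_0d_2d_1 & a_0d_1 & a_0d_2\\
7&a_1b_1& a_0b_1a_1    & a_1b_1d_1c_1 & a_0c_1 & a_0d_1\\
8&b_0d_0& a_0b_0d_0c_0 & b_0c_2d_1d_0 & c_0c_2 & a_0c_2,\ a_0d_1\\
9&d_1d_2& c_2d_2d_1    & b_1c_0d_2d_1 & b_1c_2 & c_0c_2
\end{array}
$$
By rotation each line accounts for three edges. Every pair in the last column lies
in the orbit of the leading pair of an earlier line. Going down the table we
therefore find that $\xi_{vw}=0$ on the orbit of each leading pair. These are all
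the orbits \eqref{orbits}, so $\xi=0$.
\end{proof}

\begin{PROP}\label{thirteen}
On $C_{\Sigma_{13}}$ we have $\dim\ker\mu_A\leq6$, so $\rk\mu_A\geq 60$.
\end{PROP}

\begin{proof}
It suffices to show that a solution of the equations \eqref{edge} is zero if it
vanishes on the last six pairs of \eqref{newpairs}. The equation at the new edge
$d_2z$ involves only $c_0c_2$, so $\xi_{c_0c_2}=0$. Lines 2 and 8 are unchanged
and give $\xi_{a_0c_2}=\xi_{a_0d_1}=0$. The equation at $b_1c_0$ now involves
$a_0d_1$ and $a_0z$, so $\xi_{a_0z}=0$.

Only the $27$ old pairs are left. They occur in the equations as they did for
$\Sigma_{12}$ (the edges $c_0z$, $d_1z$ replacing $c_0d_2$, $d_1d_2$), except that
$a_0d_2$ is missing at $b_1c_0$ and $a_1d_2$ is missing at $b_1d_1$. Neither was
the leading pair of that equation, so the table again shows that the solution is
zero.
\end{proof}

The inductive step uses a nonzero element of the kernel. This is why it starts
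from genus $13$.

\begin{LEM}\label{step}
Let $(C,A)$ be a Prym pair of genus $g\geq5$ such that $\mu_A$ is not injective
and no nonzero element of $V$ vanishes on a component of $C$. Let $C'$ be obtained
by identifying general points $p\in C_1$ and $q\in C_2$ of two components,
possibly equal. Let $A'$ be either of the two line bundles of order two on $C'$
which pull back to $A$. Then $\rk\mu_{A'}\geq\rk\mu_A+5$.
\end{LEM}

\begin{proof}
We have $V':=H^0(\omega_{C'}\otimes A')=V\oplus\Co u$, where $u$ is a meromorphic
section of $L$ with simple poles at $p$ and $q$. So
$\Lambda^2V'=\Lambda^2V\oplus(u\wedge V)$.

Suppose that $\xi+u\wedge s\in\ker\mu_{A'}$, with $\xi\in\Lambda^2V$ and $s\in V$.
Then $u\,ds-s\,du=-\mu_A(\xi)$ is regular at $p$ and $q$. If $s$ has order $k$ at
one of these points, then $u\,ds-s\,du$ has order exactly $k-2$ there. Hence $s$
lies in $H^0(L(-2p-2q))$, which has dimension $g-5$ by (b).

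Suppose moreover that $s=0$. Then $\xi\in\ker\mu_A$. At the new node the linear
term of a section $t\in V$ is $t(p)x+t(q)y$, for suitable frames of $L$ at $p$ and
$q$. So by \eqref{tau} we have $\xi(p,q)=\tau(\xi)=0$, where $\xi$ is regarded as
a section of $L\boxtimes L$ on $C_1\times C_2$. By hypothesis $V\otimes V$ injects
into the space of such sections and $\ker\mu_A\neq0$. Thus for general $p,q$ the
equation $\xi(p,q)=0$ defines a hyperplane in $\ker\mu_A$.

Altogether $\dim\ker\mu_{A'}\leq(g-5)+(\dim\ker\mu_A-1)$, while
$\dim\Lambda^2V'=\dim\Lambda^2V+g-1$. Subtracting gives the claim.
\end{proof}

\begin{TEO}\label{surj}
If $g\geq12$, then $\mu_A$ is surjective for the general $[C,A]\in\RR_g$.
\end{TEO}

\begin{proof}
For $g=12,13$ apply Lemma \ref{semi} to Propositions \ref{twelve} and
\ref{thirteen}. Suppose that $\mu_A$ is surjective for a smooth pair of genus
$g\geq13$. It is not injective, since $\binom{g-1}2>5g-5$. Lemma \ref{step} gives
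a Prym pair of genus $g+1$ whose Gaussian map has rank at least $5g$, and Lemma
\ref{semi} gives the theorem in genus $g+1$.
\end{proof}

\section{Injectivity for low genus}

\begin{TEO}\label{inj}
If $2\leq g\leq11$, then $\mu_A$ is injective for the general $[C,A]\in\RR_g$.
\end{TEO}

\begin{proof}
For $g\leq4$ this is (a) of section \ref{gauss}. In each remaining genus it is
enough, by Lemma \ref{semi}, to find one Prym pair with injective Gaussian map. We
obtain it from $C=C_{\Sigma_{12}}$.

Remove from $C$, one after the other, the components
$$O,\ R_2,\ R_1,\ R_0,\ S_2,\ S_1.$$
The first step removes three nodes and each later step two, so we get connected
subcurves $Y$ of genus $10,9,\dots,5$. The bundle $A|_Y$ is nontrivial, because
the faces $P_i,Q_i,T_i$ form a M\"obius band. Extension by zero embeds
$H^0(\omega_Y\otimes A|_Y)$ in $V$. At a node of $C$ which is not a node of $Y$,
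all the extended sections vanish on one and the same branch, so $\tau=0$ there by
\eqref{tau}. Hence the kernel of the Gaussian map of $Y$ is contained in
$\ker\mu_A$, which is zero.

For $g=11$ let $Y$ be the normalization of $C$ at the node $c_0d_0$, which is
connected, and let $A_Y$ be the pullback of $A$. Then $H^0(\omega_Y\otimes A_Y)$
is the hyperplane of $V$ on which the residue at this node vanishes. It has
dimension $10$, so $A_Y$ is nontrivial. Let $\xi\in\ker\mu_{A_Y}$ and choose its
matrix as in Lemma \ref{key}. The equations \eqref{edge} hold at all edges other
than $c_0d_0$. In Proposition \ref{twelve} the equation at $c_0d_0$ served only to
prove $\xi_{a_0d_2}=0$, so it suffices to recover this equality.

The contraction of $\xi$ with the residue at $c_0d_0$ is zero, that is,
$\sum_w(\xi_{d_0w}-\xi_{c_0w})s_w=0$. The coefficients in this sum are therefore
all equal, and the one for $w=c_0$ is zero. In particular
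$\xi_{c_0c_2}=\xi_{d_0c_2}$, which vanishes because $d_0,c_2\in Q_2$. Lines 2, 8
and 6 of the table now give in turn $\xi_{a_0c_2}=0$, $\xi_{a_0d_1}=0$ and
$\xi_{a_0d_2}=0$.
\end{proof}

\section{Binary curves}

On a binary curve a line bundle of order two is obtained by gluing the trivial
bundles on the two components with a sign at each node, and changing all the signs
does not change the bundle. Call the pair \emph{balanced} if the numbers of
positive and negative nodes differ by at most one. The balanced pairs of genus $g$
form an irreducible family, parametrized by the positions of the nodes. Its general
member is the general Prym-canonical binary curve of \cite[section 2]{bf}, so the
following statement contains Theorems 4.1 and 5.1 of that paper.

\begin{TEO}
For the general balanced binary pair of genus $g\geq 3$, the map $\mu_A$ is
injective if $g\leq12$ and surjective if $g\geq12$.
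\end{TEO}

\begin{proof}
On a binary curve the target of $\mu_A$ has dimension $5g-5$: the torsion
contributes $g+1$, and each component $h^0(\OO_{\proj^1}(2g-4))=2g-3$. A section
of $L$ which vanishes on one component is a regular $1$-form on the other, hence
zero. So (a) settles $g\leq4$, and Lemma \ref{step} carries surjectivity from genus
$g\geq13$ to genus $g+1$, if we take $p,q$ on different components and choose the
new sign so that the pair stays balanced. By Lemma \ref{semi} it remains to deform
our examples of genus $5,\dots,13$ to balanced binary pairs.

The components of $C_{\Sigma_{12}}$ split into two trees of rational curves,
$$\{O,R_2,S_2,P_2,Q_1,T_0,Q_0,S_0\}\quad\text{and}\quad
\{R_1,S_1,P_1,R_0,T_1,Q_2,P_0,T_2\}.$$
Smoothing the nodes inside each tree, and keeping the others, gives a binary
curve. If the faces are oriented counterclockwise in Figure \ref{fig}, the
negative edges are the three edges $d_id_{i+1}$. Now reverse the orientation of
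$P_0,Q_0,Q_2,S_0,T_0,T_2$. All the nodes inside the trees become positive, and the
thirteen nodes between the trees, named by their two faces, have the signs
\begin{align*}
+&:\quad OR_0,\ OR_1,\ R_1P_2,\ S_0P_0,\ S_1Q_1,\ P_0T_0,\ T_1Q_1,\\
-&:\quad R_0S_0,\ R_2P_0,\ S_2Q_2,\ P_2T_2,\ Q_0P_1,\ T_2Q_0.
\end{align*}
This settles $g=12$. In genus $13$ there is one more node, $T_0T_2$, which is
negative. In genus $11$ the positive node $P_0T_0$ is lost. Finally, each component
removed in the proof of Theorem \ref{inj} is at that moment an end of its tree. The
numbers of positive and negative nodes left between the trees for $g=10,\dots,5$
are $(5,6)$, $(5,5)$, $(4,5)$, $(4,4)$, $(4,3)$, $(3,3)$. So the resulting binary
pair is balanced in every case.
\end{proof}

\begin{thebibliography}{9}

\bibitem{bf} C.~Barchielli, P.~Frediani, \emph{On the first Gaussian map for
Prym-canonical line bundles}, arXiv:1210.7598.

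\bibitem{be} D.~Bayer, D.~Eisenbud, \emph{Graph curves}, Adv. Math. 86 (1991),
1--40.

\bibitem{ccm} A.~Calabri, C.~Ciliberto, R.~Miranda, \emph{The rank of the 2nd
Gaussian map for general curves}, arXiv:0911.4734.

\bibitem{chm} C.~Ciliberto, J.~Harris, R.~Miranda, \emph{On the surjectivity of
the Wahl map}, Duke Math. J. 57 (1988), 829--858.

\bibitem{cv} C.~Ciliberto, A.~Verra, \emph{On the surjectivity of the Gaussian map
for a Prym-canonical line bundle on a general curve}, in: Geometry of Complex
Projective Varieties, 1993, 118--141.

\bibitem{cf} E.~Colombo, P.~Frediani, \emph{Prym map and second Gaussian map for
Prym-canonical line bundles}, arXiv:1105.4472.

\bibitem{fs} D.~Faro, I.~Spelta, \emph{Gauss-Prym maps on Enriques surfaces},
arXiv:2206.02430.

\bibitem{mir} R.~Miranda, \emph{The Gaussian map for certain planar graph curves},
in: Algebraic Geometry: Sundance 1988, Contemp. Math. 116, Amer. Math. Soc., 1991.

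\end{thebibliography}

\end{document}
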